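\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[text={6in,9in},centering]{geometry}

\newcommand{\IP}[2]{\left< #1 , #2 \right>}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SW}{\mathcal{W}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\BW}{\mathbf{W}}
\newcommand{\BWl}{\mathbf{W}_{\lambda_1,\lambda_2}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\title{Energy thresholds for the classification of Helfrich surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study complete surfaces in $\R^3$ solving the Euler-Lagrange equation of the Willmore energy plus $\lambda_1$ times area plus $\lambda_2$ times volume. McCoy and Wheeler proved that for $\lambda_1\ge0$ and sufficiently small $\int|A^o|^2d\mu$ only planes and round spheres occur, and observed that the smallness constant cannot exceed $8\pi$. We classify all solutions with $\int|A^o|^2d\mu\le8\pi$ which are non-compact or have $\lambda_1\lambda_2\ge0$. In the remaining case $\lambda_1>0>\lambda_2$ of their theorem we prove the classification up to $4\pi$, and disprove it for $8\pi$ by constructing embedded dumbbells. The best constant is the energy of a smooth solution and lies strictly between $4\pi$ and $8\pi$. At fixed weights it tends to $8\pi$ as $\lambda_1^3/\lambda_2^2\to\infty$.
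\end{abstract}

\keywords{Helfrich surfaces, Willmore energy, gap theorem, fourth order elliptic equations}
\subjclass[2020]{53A05, 35J30, 49Q10}

\maketitle

\section{Introduction}

Let $f:\Sigma\to\R^3$ be a smooth immersion of a connected oriented surface without boundary, with unit normal $\nu$, area measure $\mu$, mean curvature $H$ and tracefree second fundamental form $A^o$. We shall work with the following quantities:
\begin{align*}
\Vol\Sigma &= -\frac13\int_\Sigma\IP{f}{\nu}d\mu\text{, the signed volume}\\
\SW(f) &= \frac14\int_\Sigma H^2d\mu\text{, the Willmore energy}\\
\SE(f) &= \int_\Sigma|A^o|^2d\mu\text{, the tracefree energy}\\
\SW_{\lambda_1,\lambda_2}(f) &= \SW(f)+\lambda_1\mu(\Sigma)+\lambda_2\Vol\Sigma.
\end{align*}
The last of these is Helfrich's membrane energy \cite{H73} with zero spontaneous curvature, tension $\lambda_1\in\R$ and pressure $\lambda_2\in\R$. Its Euler-Lagrange equation is
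\begin{equation}
\BWl(f):=\Delta H+H|A^o|^2-2\lambda_1H-2\lambda_2=0.
\label{EL}
\end{equation}
We consider \eqref{EL} on complete surfaces, a class which contains all properly immersed ones. Reversing $\nu$ changes the sign of $\lambda_2$. On a closed surface we therefore always choose $\nu$ so that $\Vol\Sigma\ge0$, which for an embedding gives the inward normal.

McCoy and Wheeler \cite[Theorem 1]{MW13} proved that there is an absolute constant $\varepsilon_1>0$ such that every properly immersed solution of \eqref{EL} with $\lambda_1\ge0$ and $\SE(f)<\varepsilon_1$ is a plane or a round sphere. They list five cases, according to the signs of the weights. Their proof develops the integral estimates of Kuwert and Sch\"atzle \cite{KS01}, and $\varepsilon_1$ comes from absorbing error terms with the Michael-Simon inequality. They point out that the catenoid forces $\varepsilon_1\le8\pi$. Later gap theorems allow a boundary \cite{W15} or spontaneous curvature \cite{BWW17}, again under smallness conditions of this type. For $\lambda_1=\lambda_2=0$ the sharp value $8\pi$ follows from the work of Bryant \cite{B84} and Kuwert and Sch\"atzle \cite{KS04}. We know of no earlier numerical value for other weights.

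The natural question is whether $\varepsilon_1=8\pi$ is admissible. We show that it is in four of the five cases, and that it is not in the fifth.

\begin{thm}
\label{Tmain}
Suppose $f:\Sigma\to\R^3$ is a complete immersed surface with
\[
\int_\Sigma|A^o|^2d\mu\le8\pi.
\]
Then we have the following:
\begin{align*}
(\lambda_1\ne0,\ \lambda_2=0)\quad&\BWl(f)=0\text{ if and only if $f$ is a plane,}\\*
&\qquad\text{a catenoid or Enneper's surface},\\
(\lambda_1=\lambda_2=0)\quad&\BWl(f)=0\text{ if and only if $f$ is one of these}\\*
&\qquad\text{or a round sphere},\\
(\lambda_1\lambda_2\ge0,\ \lambda_2\ne0)\quad&\BWl(f)\ne0,\\
(\lambda_1\lambda_2<0)\quad&\BWl(f)=0\text{ only if $f$ is an embedding of $S^2$}.
\intertext{If moreover $\int_\Sigma|A^o|^2d\mu\le4\pi$, then}
(\lambda_1>0>\lambda_2)\quad&\BWl(f)=0\text{ if and only if $f$ is a round sphere}\\*
&\qquad\text{of radius $-2\lambda_1/\lambda_2$}.
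\end{align*}
\end{thm}

The catenoid and Enneper's surface both have $\SE=8\pi$, so the first two statements are sharp. The first four statements do not require $\lambda_1\ge0$.

Replacing $f$ by $Mf$ replaces the weights by $(\lambda_1/M^2,\lambda_2/M^3)$. For $\lambda_1>0>\lambda_2$ the only essential parameter is therefore
\[
\tau=\lambda_1^3/\lambda_2^2\in(0,\infty).
\]

\begin{thm}
\label{Tdumb}
There are constants $\tau_0>1$ and $c_0>0$ such that, whenever $\lambda_1>0>\lambda_2$ and $\tau\ge\tau_0$, equation \eqref{EL} is solved by a smooth rotationally symmetric embedding $f:S^2\to\R^3$ which is not a round sphere and has
\[
\int_{S^2}|A^o|^2d\mu\le8\pi-\frac{c_0}{\tau\log\tau}.
\]
\end{thm}

Let $\varepsilon(\tau)\in[0,\infty]$ be the infimum of $\SE$ over all complete solutions, other than round spheres, with $\lambda_1>0>\lambda_2$ and parameter $\tau$. Set $\varepsilon_*=\inf_\tau\varepsilon(\tau)$.

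\begin{thm}
\label{Topt}
The infimum $\varepsilon_*$ is attained by a smooth embedding of $S^2$, and
\[
4\pi<\varepsilon_*<8\pi,\qquad
\liminf_{\tau\to0}\varepsilon(\tau)\ge8\pi,\qquad
\lim_{\tau\to\infty}\varepsilon(\tau)=8\pi.
\]
In particular, the classification of \cite[Theorem 1]{MW13} holds with a constant $\varepsilon_1$ if and only if $\varepsilon_1\le\varepsilon_*$.
\end{thm}

We do not determine the numerical value of $\varepsilon_*$, nor whether the surfaces attaining it are rotationally symmetric.

\begin{rmk}
There is no uniform gap in the remaining quadrant $\lambda_1<0<\lambda_2$. Schygulla's minimisers of $\SW$ with prescribed isoperimetric ratio \cite{S12} are non-round solutions of \eqref{EL} for suitable weights, and $\SE\to0$ as the ratio approaches that of the sphere. By Theorem \ref{Tmain} their weights eventually lie in this quadrant.
\end{rmk}

Our proofs do not use absorption. For closed surfaces the main tool is Lemma \ref{Labp}: a nodal domain of $H$ on which $H(\Delta H+H|A^o|^2)>0$ carries more than $4\pi$ of tracefree energy. This is a nonlinear counterpart of the stability theorem of Barbosa and do Carmo \cite{BdC76}. We prove it by the Alexandrov-Bakelman-Pucci method (see \cite{B26} for a survey), applied to the lowest point of the mean curvature sphere in each direction. The height of the centre of this sphere on nodal domains of $H$ is used in recent work on Willmore graphs \cite{Bern26}.

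For non-compact surfaces we combine the conservation form of the equation \cite{CG02,R08} with the description of ends by M\"uller and \v{S}ver\'ak \cite{MS95}. The surfaces of Theorem \ref{Tdumb} consist of two nearly round spheres joined by a small catenoidal neck, and are found by shooting from the neck. Such necks are familiar from the theory of vesicles \cite{F94} and from the isoperimetric Willmore problem \cite{KL18}.

Section 2 fixes notation and states the results we quote. Section 3 contains the estimate on nodal domains and the analysis of non-compact solutions. The dumbbells are constructed in Section 4, and the three theorems are proved in Section 5. Two routine verifications are deferred to Appendix A.

\section{Preliminaries}

We write $g$ for the induced metric and $A_{ij}=\IP{\partial^2_{ij}f}{\nu}$ for the second fundamental form, also regarded as an endomorphism. Thus $H=\operatorname{trace}A$, $A^o=A-\frac12Hg$, $\Delta f=H\nu$ and $d\nu=-df\circ A$. The Gauss and Codazzi equations give
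\begin{equation}
K=\tfrac14H^2-\tfrac12|A^o|^2,\qquad\dv A^o=\tfrac12\nabla H.
\label{GC}
\end{equation}
We abbreviate $\BW=\Delta H+H|A^o|^2$, and call $f$ a Willmore surface if $\BW=0$. Both this equation and $\SE$ are M\"obius invariant. The letter $c$ denotes positive absolute constants.

We shall use the following known facts.
\begin{enumerate}
\item[(F1)] If $\Sigma$ is closed then $\SE=2\SW-4\pi\chi(\Sigma)$, and $\SW\ge4\pi$ with equality only for round spheres. If $y\in\R^3$ has $k$ preimages and $\iota$ is an inversion centred at $y$, then $\SW(\iota\circ f)=\SW(f)-4\pi k$ \cite{LY82,N12}.
\item[(F2)] A Willmore immersion of $S^2$ is round or has $\SW\ge16\pi$ \cite{B84}.
\item[(F3)] Let $f$ be complete and non-compact with $\SE(f)<\infty$. By \eqref{GC} the negative part of $K$ is integrable. By \cite{H57}, $K$ is then integrable and $\Sigma$ is conformally a closed surface with finitely many punctures. In particular $|A|^2=2K+2|A^o|^2$ is integrable. By \cite[Section 4.2]{MS95}, $f$ is proper, and the $i$-th end has a multiplicity $m_i\in\{1,2,\dots\}$ such that $g=|z|^{2m_i-2}e^{2v}|dz|^2$ near $z=\infty$ with $v$ bounded. Moreover $\int_\Sigma K\,d\mu=2\pi(\chi(\Sigma)-\sum m_i)$, and this number lies in $4\pi\mathbb Z$ \cite{W87}.
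\item[(F4)] If in (F3) $f$ is a Willmore surface with a single end, of multiplicity one, then its inversion in a point outside $f(\Sigma)$ extends to a smooth closed Willmore surface \cite[Lemma 4.1]{KS04}.
\item[(F5)] A closed embedded surface with $H>0$ satisfies $\int_\Sigma\frac2H\,d\mu\ge3\Vol\Sigma$, with equality only for round spheres \cite{R87}.
\end{enumerate}

The next lemma is the conservation law of \cite{CG02,R08} in our notation.

\begin{lem}
\label{Lcons}
The $\R^3$-valued one-form $T=dH\,\nu+H\,df\circ A^o$ satisfies
\[
\dv T=\BW\nu,\qquad\IP{T}{df}=0.
\]
Every closed solution of \eqref{EL} has
\begin{equation}
2\lambda_1\mu(\Sigma)+3\lambda_2\Vol\Sigma=0.
\label{scal}
\end{equation}
\end{lem}
\begin{proof}
The normal part of $\dv T$ is $(\Delta H+H\IP{A^o}{A})\nu=\BW\nu$. The tangential part is $-A\nabla H+A^o\nabla H+H\dv A^o$, which vanishes by \eqref{GC}. Also $\IP{T}{df}=H\operatorname{trace}A^o=0$. On a closed surface it follows that $\int\BW\IP{f}{\nu}d\mu=0$. Inserting \eqref{EL} and $\int H\IP{f}{\nu}d\mu=-2\mu(\Sigma)$ gives \eqref{scal}.
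\end{proof}

We also need standard interior estimates, proved in Appendix A. We denote geodesic balls by $D_\rho(p)$.

\begin{lem}
\label{Lint}
There is an absolute $\rho_0>0$ with the following property. Suppose $f$ is complete, and $|A|\le2$ and $|\Delta H|\le\Lambda$ on $D_1(p)$. Then a neighbourhood of $p$ in $D_1(p)$ is the graph of a function $u$ over the disc of radius $\rho_0$ in the tangent plane, with $\|u\|_{C^{3,1/2}}\le C(\Lambda)$. If $f$ also solves \eqref{EL} with $|\lambda_1|+|\lambda_2|\le\Lambda$, then $\|u\|_{C^k}\le C(k,\Lambda)$ for all $k$.
\end{lem}

\section{Control of the mean curvature by the Euler-Lagrange operator}

We begin with an estimate which uses only the sign of $\BW$. It places no restriction on the topology of the domain or the regularity of its boundary.

\begin{lem}
\label{Labp}
Suppose $f:\Sigma\to\R^3$ is an immersed surface and $\Omega$ is a relatively compact component of $\{H\ne0\}$ on which $H\BW>0$. Then
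\[
\int_{\overline\Omega}|A^o|^2d\mu>4\pi.
\]
\end{lem}
\begin{proof}
Reversing $\nu$ if necessary, assume $H>0$ in $\Omega$. Put $\kappa=H/2$ and $b=|A^o|/\sqrt2$. Then $A^o$ has eigenvalues $\pm b$, and $K=\kappa^2-b^2$. At almost every zero of $A^o$ its first and second derivatives vanish, so that $\BW=0$ by \eqref{GC}. Hence $b>0$ almost everywhere in $\Omega$.

For $e\in S^2$ define on $\Omega$
\[
t=\IP{\nu}{e},\qquad\xi=\nabla\IP{f}{e},\qquad u_e=\IP{f}{e}-\frac{1-t}\kappa.
\]
The function $u_e$ is the least height, in direction $e$, of the sphere with centre $f+\nu/\kappa$ and radius $1/\kappa$. From $\nabla t=-A\xi$ and $\nabla\xi=tA$ we obtain
\begin{equation}
\kappa\nabla u_e=(1-t)\nabla\log\kappa-A^o\xi.
\label{gradu}
\end{equation}
If $e\notin\nu(\partial\Omega)$, then $u_e\to-\infty$ at $\partial\Omega$, so $u_e$ attains its maximum at some $p\in\Omega$. There are two cases.

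Suppose first that $e=\nu(p)$. At $p$ we have $\xi=0$, and \eqref{gradu} gives $\kappa\nabla^2u_e=-A^oA$. One eigenvalue of $A^oA$ is $b(b-\kappa)$, so $b(p)=0$ or $b(p)\ge\kappa(p)$.

Suppose next that $e\ne\nu(p)$. Near $p$ set
\[
\zeta=\frac\xi{1-t},\qquad Z=\nabla\log\kappa-A^o\zeta=\frac\kappa{1-t}\nabla u_e.
\]
The vector $\zeta$ is the stereographic projection of $e$ from $\nu$ to the tangent plane. Since $|\zeta|^2=(1+t)/(1-t)$, we have
\[
\nabla_X\zeta=\tfrac12(|\zeta|^2-1)AX-\IP{A\zeta}{X}\zeta.
\]
Using \eqref{GC} and $(A^o)^2=b^2\,\mathrm{Id}$,
\[
\dv(A^o\zeta)=\IP{\nabla\kappa}{\zeta}+(|\zeta|^2-1)b^2-\IP{A\zeta}{A^o\zeta}=\kappa\IP{Z}{\zeta}-b^2.
\]
At $p$ we have $Z=0$, hence $|\nabla\log\kappa|^2=b^2|\zeta|^2$, and so
\[
\dv Z=\frac{\Delta H}H-b^2|\zeta|^2+b^2=\frac{\BW}H-b^2(1+|\zeta|^2).
\]
Moreover $\nabla Z$ is a positive multiple of $\nabla^2u_e$ at $p$, so it is symmetric and negative semidefinite. As $\BW/H>0$, we conclude that $b(p)>0$ and
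\begin{equation}
0\le\det\nabla Z\le\tfrac14(\dv Z)^2\le\tfrac14b^4(1+|\zeta|^2)^2\qquad\text{at }p.
\label{detZ}
\end{equation}

At each point of $\Omega\cap\{b>0\}$ the equation $Z=0$, that is $\zeta=(A^o)^{-1}\nabla\log\kappa$, has exactly one solution $e\ne\nu$. This defines a smooth map $R:\Omega\cap\{b>0\}\to S^2$, and in the present case $e=R(p)$. Differentiating $Z(\cdot,R(\cdot))=0$ gives $\nabla Z=A^o\circ\partial_e\zeta\circ dR$. Stereographic projection stretches lengths by $\frac12(1+|\zeta|^2)$, so \eqref{detZ} yields $|\det dR|\le b^2$ at $p$.

We have shown that $S^2$ is covered by the four sets
\[
\nu(\partial\Omega),\quad\nu(\Omega\cap\{b=0\}),\quad\nu(\Omega\cap\{b\ge\kappa\}),\quad R(\{|\det dR|\le b^2\}).
\]
The Jacobian of $\nu$ is $|K|$, and the second set has measure zero. The area formula gives
\[
4\pi\le\int_{\partial\Omega}b^2d\mu+\int_{\Omega\cap\{b\ge\kappa\}}(b^2-\kappa^2)\,d\mu+\int_\Omega b^2d\mu<2\int_{\overline\Omega}b^2d\mu.\qedhere
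\]
\end{proof}

\begin{cor}
\label{Cround}
Suppose $f$ is a closed embedded solution of \eqref{EL} with $\lambda_1>0>\lambda_2$ and $\SE(f)\le4\pi$. Then $f$ is a round sphere of radius $-2\lambda_1/\lambda_2$.
\end{cor}
\begin{proof}
Put $h=-\lambda_2/\lambda_1>0$, so that $\BW=2\lambda_1(H-h)$. Then $H\BW>0$ on $\{H<0\}$, and this set is empty by Lemma \ref{Labp}. At a minimum point of $H$ we therefore have $\BW\ge0$, so $H\ge h$ everywhere. By \eqref{scal},
\[
\int_\Sigma\frac2H\,d\mu\le\frac{2\mu(\Sigma)}h=3\Vol\Sigma.
\]
Equality holds in (F5), so $f$ is a round sphere with $H=h$.
\end{proof}

We now turn to non-compact solutions. Here the weights may have any sign.

\begin{lem}
\label{Lends}
Suppose $f$ is a complete non-compact solution of \eqref{EL} with $\SE(f)<\infty$. Then $\lambda_2=0$ and $\int_\Sigma|T|^2d\mu<\infty$.
\end{lem}
\begin{proof}
By (F3), $A\in L^2$. We first show that $A$ is bounded. Otherwise there are points $q_k$, leaving every compact set, with $2\le|A|(q_k)\to\infty$. Let $p_k$ maximise $(1-d(\cdot,q_k))|A|$ on $D_1(q_k)$, and put $M_k=|A|(p_k)$. Then $M_k\to\infty$ and $|A|\le2M_k$ on $D_{1/M_k}(p_k)$. The immersions $M_kf$ solve \eqref{EL} with bounded weights. Lemma \ref{Lint} bounds their $\nabla A$ near $p_k$, where their $|A|$ equals one. Hence $\int_{D_{1/M_k}(p_k)}|A|^2d\mu$ is bounded away from zero, contradicting $A\in L^2$.

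After a rescaling, Lemma \ref{Lint} applies at every point and bounds all derivatives of $A$. Since $H\in L^2$, interpolation shows that $H$ and $\Delta H$ tend to zero at infinity. Thus \eqref{EL} gives $\lambda_2=0$.

Finally, multiply \eqref{EL} by $H\gamma^2$, where $\gamma$ has compact support, $0\le\gamma\le1$ and $|\nabla\gamma|\le1$. Integrating by parts gives $\int|\nabla H|^2\gamma^2d\mu\le C\int H^2d\mu$ with $C$ independent of $\gamma$. By completeness we may let $\gamma\to1$. As $|T|^2=|\nabla H|^2+H^2|A^o|^2$, the lemma follows.
\end{proof}

\begin{prop}
\label{Pplane}
Suppose $f$ is a complete non-compact solution of \eqref{EL} with $\lambda_1\ne0$, $\SE(f)<\infty$ and $\int_\Sigma K\,d\mu=0$. Then $f$ is a plane.
\end{prop}
\begin{proof}
By (F3), $\chi(\Sigma)=\sum m_i$. Hence $\Sigma$ is conformally $\C$, with one end of multiplicity one, and $g=e^{2v}|dz|^2$ with $v$ bounded. By Lemmas \ref{Lcons} and \ref{Lends},
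\[
\dv T=2\lambda_1\Delta f,\qquad\IP{T}{df}=0,\qquad T\in L^2.
\]
These statements are conformally invariant, so from now on we use the flat metric and coordinates $z=x_1+ix_2$.

Let $2\lambda_1dw$ be the orthogonal projection of $T$ onto the $L^2$ closure of $\{d\phi:\phi\in C^\infty_c(\C;\R^3)\}$. Then $\ell=f-w$ is harmonic and $d\ell\in L^\infty+L^2$. By the mean value property $d\ell$ is bounded, hence constant. Since $dw\in L^2$, the constant $d\ell$ is a limit of values of $df$, so it is conformal and non-zero. After rotating $\R^3$ and dilating $\C$ we may assume $d\ell=(dx_1,dx_2,0)$. Writing $T^k_i$ for the $k$-th component of $T(\partial_i)$, we have
\begin{equation}
2\lambda_1\int_\C|dw|^2dx=\int_\C\IP{T}{dw}dx=-\int_\C(T^1_1+T^2_2)\,dx.
\label{poh}
\end{equation}
We show that the right hand side vanishes.

For $k=1,2$ we have $\nu^k=-\IP{\nu}{\partial_kw}\in L^2$. Since $dH$ and $A$ are in $L^2$, the vector field $T^k=(T^k_1,T^k_2)$ is integrable. Next put
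\[
\omega_1=\partial_1w^1-\partial_2w^2,\qquad\omega_2=\partial_2w^1+\partial_1w^2.
\]
The conformality of $f=\ell+w$ reads $2\omega_1=|\partial_2w|^2-|\partial_1w|^2$ and $\omega_2=-\IP{\partial_1w}{\partial_2w}$. So the fields $P^1=(\omega_1,\omega_2)$ and $P^2=(\omega_2,-\omega_1)$ are integrable, and $\dv P^k=\Delta w^k=\Delta f^k$.

Thus $T^k-2\lambda_1P^k$ is integrable and divergence free. Such a field has integral zero, as one sees by testing with $x_i\gamma(x/\rho)$ for a cutoff function $\gamma$ and letting $\rho\to\infty$. Since $P^1_1+P^2_2=0$, the right hand side of \eqref{poh} is zero. Hence $dw=0$ and $f$ is affine.
\end{proof}

\section{Construction of dumbbells}

In this section $\lambda_1=\theta/2$ and $\lambda_2=-\theta$, so that the unit sphere is a solution and $\tau=\theta/8$. We assume throughout that $\theta$ exceeds a sufficiently large absolute constant.

Rotate a curve $(r(s),z(s))$, with $r'=\cos\psi$ and $z'=\sin\psi$, about the $z$-axis, and take $\nu=-\sin\psi\,\partial_r+\cos\psi\,\partial_z$. The principal curvatures are $\psi'$ and $\sin\psi/r$. We write $q=H-2\sin\psi/r$ for their difference. Equation \eqref{EL} becomes
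\begin{equation}
r'=\cos\psi,\qquad\psi'=H-\frac{\sin\psi}r,\qquad(rH')'=r\Big(\theta(H-2)-\frac12Hq^2\Big).
\label{ODE}
\end{equation}
With $F=r\sin\psi-r^2$, solutions satisfy
\begin{equation}
F'=r(H-2)\cos\psi,\qquad r^2q=r^2(H-2)-2F,\qquad(r^2q)'=r^2H'.
\label{ids}
\end{equation}
The following equation, which is the classical first integral \cite{ZL93} with constant zero, holds for all $s$ if it holds for one:
\begin{equation}
rH'\cos\psi+\tfrac12rHq\sin\psi=\theta F.
\label{flux}
\end{equation}
Both \eqref{ids} and \eqref{flux} are verified in Appendix A.

For $0<a\le1/\theta$ we start from a neck of radius $a$:
\[
r(0)=a,\qquad\psi(0)=\pi/2,\qquad H'(0)=0,\qquad H(0)=H_0,
\]
where $H_0$ is the negative root of $H_0(H_0-2/a)=2\theta(1-a)$. This choice gives \eqref{flux}. It also gives
\[
-\theta a<H_0<0,\qquad q(0)<0,\qquad H''(0)=\theta(aH_0+2/a-4)>0.
\]
Let $(0,s_a)$ be the largest interval on which the solution exists with $r>0$, $H'>0$ and $q<0$. By \eqref{ids}, on this interval
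\begin{equation}
-1\le-\theta a<H<2/r,\qquad-3a<r^2q<0.
\label{bds}
\end{equation}
The solution therefore cannot blow up while $r$ stays away from zero, and one of the following occurs:
\begin{enumerate}
\item[(A)] $s_a<\infty$, $r(s_a)>0$ and $q(s_a)=0$;
\item[(B)] $s_a<\infty$, $r(s_a)>0$ and $H'(s_a)=0$;
\item[(C)] $s_a=\infty$, or $r\to0$ as $s\to s_a$.
\end{enumerate}
Let $\SA$ and $\SB$ be the sets of $a\in(0,1/\theta]$ for which (A) and (B) hold respectively.

\begin{lem}
\label{Lshoot}
The following statements hold.
\begin{enumerate}
\item[(i)] On $(0,s_a)$ we have $0<\psi<\pi$, and $\psi'<0$ as long as $H\le0$.
\item[(ii)] If $H$ takes the value $2$ in $(0,s_a)$, then $a\in\SA$.
\item[(iii)] The sets $\SA$ and $\SB$ are disjoint and open in $(0,1/\theta]$.
\item[(iv)] $1/\theta\in\SA$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The angle $\psi$ cannot vanish in $(0,s_a)$, since \eqref{flux} would then give $H'=-\theta r<0$. While $H\le0$ it follows from \eqref{ODE} that $\psi$ decreases within $(0,\pi/2)$. Once $H>0$, we have $2\sin\psi=r(H-q)>0$.

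(ii) From that point on $H\ge2$, so $F>0$ by \eqref{ids}, and hence $r<1$. By \eqref{flux}, $rH'\cos\psi\ge\theta F>0$. Thus $r$ and $F$ increase, and $H'\ge\theta F$ has a positive lower bound. Since $H<2/r$, this excludes (B) and (C).

(iii) If $q=H'=0$ at $s_a$, then \eqref{flux} and \eqref{ids} give $F=0$ and $H=2$ there. These are Cauchy data of the unit sphere, and uniqueness contradicts $H_0<0$. So the sets are disjoint.

As $H''(0)>0$, openness follows from continuous dependence once we show that the zero at $s_a$ is simple. In case (A) this is clear from $(r^2q)'=r^2H'>0$. In case (B) we must show $H''(s_a)<0$. If $H(s_a)\ge0$, then at $s_a$ we have $F\le0$ by \eqref{flux}, so $H<2$ by \eqref{ids}, and $H''<0$ by \eqref{ODE}. If $H(s_a)<0$, then $\cos\psi(s_a)>0$ by (i). Certainly $H''(s_a)\le0$. If equality held, then differentiating \eqref{ODE} and using \eqref{ids} would give
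\[
H'''=-Hqq'=2Hq^2\cos\psi/r<0\qquad\text{at }s_a.
\]
This would force $H'<0$ just before $s_a$, which is false.

(iv) Let $a=1/\theta$, $\tilde r=r/a$, and denote by a dot the derivative in $s/a$. Then \eqref{ODE} reads
\[
\dot{\tilde r}=\cos\psi,\quad\dot\psi=aH-\frac{\sin\psi}{\tilde r},\quad
(\tilde r\dot H)^{\textstyle\cdot}=\tilde r\Big(a(H-2)-\frac H2\Big(aH-\frac{2\sin\psi}{\tilde r}\Big)^2\Big).
\]
This system is regular at $a=0$, and $H_0\to-1$ as $\theta\to\infty$. With $s/a=\sinh t$, the limiting solution is
\[
\tilde r=\cosh t,\qquad\sin\psi=1/\cosh t,\qquad H=t\tanh t-1.
\]
It has $\ddot H(0)>0$, $\dot H>0$ for $t>0$, $aq=-2/\cosh^2t<0$, and $H>2$ at $t=4$. So for large $\theta$ the value $2$ is taken in $(0,s_a)$, and (ii) applies.
\end{proof}

\begin{lem}
\label{Lneck}
Let $(0,s_1)\subset(0,s_a)$ be the largest interval on which $H<2$ and $r<1/2$. Then $s_1<\infty$, and on $[0,s_1]$ we have $r\ge a$ and
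\begin{equation}
\cos\psi\ge\frac12\sqrt{\frac{r-a}r},\qquad-\frac{3a}\theta\le F\le a.
\label{neck}
\end{equation}
If $r(s_1)=1/2$, then $H(s_1)\ge2-16a$. If $a\notin\SB$, then $c\,\theta a\log(1/a)\ge1$.
\end{lem}
\begin{proof}
For small $s>0$ we have $\cos\psi>0$. As long as this persists in $(0,s_1)$, we have $r>a$ and $F<F(0)=a-a^2$, so
\[
\cos^2\psi\ge1-\sin\psi=\frac{r-r^2-F}r>\frac{(r-a)(1-a-r)}r\ge\frac{r-a}{4r}.
\]
Hence it persists up to $s_1$. In particular $ds\le2\sqrt{r/(r-a)}\,dr$, so $s_1<\infty$.

Where $F<0$ we have $\sin\psi/r<1$, and \eqref{flux} and \eqref{bds} give
\[
\theta F\ge\frac H2\,(r^2q)\,\frac{\sin\psi}r\ge-3a.
\]
This proves \eqref{neck}. By \eqref{ids} it follows that $r^2(H-2)\ge-4a$, so $H\ge2-16a$ where $r=1/2$.

By \eqref{ODE} and \eqref{bds}, $(rH')'\le\frac92\theta a^3r^{-3}$ on $(0,s_1)$. Integrating with the bound for $ds$ gives $rH'\le c\,\theta a$, and then
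\[
H(s_1)\le c\,\theta a\int_a^{1/2}\frac{dr}{\sqrt{r(r-a)}}\le c\,\theta a\log(1/a).
\]
Suppose $a\notin\SB$. Then at $s_1$ we have $H=2$, or $r=1/2$, or $q=0$. In the last case \eqref{flux} gives $F\ge0$, so $H\ge2$ by \eqref{ids}. In every case $H(s_1)\ge1$, which proves the final claim.
\end{proof}

\begin{cor}
\label{Cshoot}
Alternative \emph{(C)} holds for some $a$ with $(c\,\theta\log\theta)^{-1}\le a<1/\theta$.
\end{cor}
\begin{proof}
By Lemma \ref{Lneck}, all $a\le\theta^{-2}$ lie in $\SB$. By Lemma \ref{Lshoot} and connectedness, some $a\in(\theta^{-2},\theta^{-1})$ lies in neither $\SA$ nor $\SB$. For this $a$ we have $\log(1/a)\le2\log\theta$, and Lemma \ref{Lneck} gives the lower bound.
\end{proof}

\begin{prop}
\label{Pdumb}
Suppose \emph{(C)} holds. Then the curve and its reflection in the plane of the neck generate a smooth non-round embedding $f:S^2\to\R^3$ which solves \eqref{EL} and has $\SE(f)\le8\pi-\pi a$.
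\end{prop}
\begin{proof}
By Lemma \ref{Lshoot}(ii), $H<2$ on $(0,s_a)$. Hence $s_1<s_a$ and $r(s_1)=1/2$, and $2-16a\le H<2$ on $[s_1,s_a)$.

We first show that the curve closes up. From $s_1$ until $\psi$ reaches $\pi/2$ we have $r\ge1/2$, so $|q|\le12a$ by \eqref{bds}. Wherever $\psi\ge\pi/2$ in $[s_1,s_a)$, equation \eqref{flux} gives $F<0$. There $\sin\psi<r$, and so $|q|=2\sin\psi/r-H<16a$. In both situations $\psi'=(H+q)/2\ge1/2$, so $\psi$ never returns below $\pi/2$. As $\psi<\pi$, we obtain
\begin{equation}
|q|\le16a\ \text{ on }[s_1,s_a),\qquad s_a-s_1\le2\pi.
\label{outer}
\end{equation}
Therefore $r\to0$ as $s\to s_a$. This forces $\psi$ to pass $\pi/2$, and then $\sin\psi<r$ gives $\psi\to\pi$. By \eqref{flux}, $H'=O(r)$ near $s_a$.

Near the axis the surface is thus the graph of a $C^{1,1}$ function, and $H$ is Lipschitz. So \eqref{EL} holds weakly across the axis, and the bootstrap in the proof of Lemma \ref{Lint} shows that the surface is smooth there. It is smooth at the neck because \eqref{ODE} and the initial data are invariant under $(s,\psi)\mapsto(-s,\pi-\psi)$. Since $z'=\sin\psi>0$, it is an embedded sphere, and $\nu$ is its inward normal. It is not round because $H_0<0$.

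By (F1), $\SE(f)=8\pi(I-1)$, where $I=\int_0^{s_a}\frac14H^2r\,ds$. We split this integral at the point $s_0<s_1$ where $r=r_0:=a^{1/3}$.

On $(0,s_0)$ we have $-1\le H\le2$, so $\frac14H^2\le1+\frac14(H-2)\le1$. Also $1\le\cos\psi+\sin^2\psi$ and $\sin\psi\le r+a/r$. Using \eqref{ids} and \eqref{neck},
\begin{align*}
\int_0^{s_0}\frac{H^2}4r\,ds
&\le\int_0^{s_0}\Big(1+\frac{H-2}4\Big)r\cos\psi\,ds+c\int_a^{r_0}\Big(r^3+\frac{a^2}r\Big)\sqrt{\frac r{r-a}}\,dr\\
&\le\frac{r_0^2}2+\frac{F(s_0)-F(0)}4+ca^{4/3}.
\end{align*}
On $(s_0,s_a)$ we write $\frac14H^2r=\psi'\sin\psi+\frac14q^2r$. By \eqref{bds}, \eqref{neck} and \eqref{outer}, the second term has integral at most $ca^2/r_0^2=ca^{4/3}$. The first has integral
\[
1+\cos\psi(s_0)\le2-\frac12\Big(r_0+\frac{F(s_0)}{r_0}\Big)^2\le2-\frac{r_0^2}2-F(s_0).
\]
Adding these estimates and using $F(0)=a-a^2$ and \eqref{neck}, we find
\[
I\le2-\frac14F(0)-\frac34F(s_0)+ca^{4/3}\le2-\frac a4+\frac{9a}{4\theta}+ca^{4/3}\le2-\frac a8.
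\]
The last step holds because $a\le1/\theta$ and $\theta$ is large.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{Tmain}]
The listed surfaces solve \eqref{EL} for the stated weights. Conversely, let $f$ be a solution with $\SE(f)\le8\pi$.

Suppose $\Sigma$ is not compact. Then $\lambda_2=0$ by Lemma \ref{Lends}. By \eqref{GC},
\[
\SE(f)=2\SW(f)-2\int_\Sigma K\,d\mu,
\]
and by (F3) the total curvature is a non-positive multiple of $4\pi$. So it equals $-4\pi$ or $0$. In the first case $\SW(f)=0$, so $f$ is a complete minimal surface of total curvature $-4\pi$. By Osserman's theorem \cite{O64} it is a catenoid or Enneper's surface. In the second case, if $\lambda_1\ne0$, then $f$ is a plane by Proposition \ref{Pplane}. If $\lambda_1=0$, then by (F3) and (F4) an inversion of $f$ extends to a Willmore sphere with $\SE\le8\pi$. This is round by (F1) and (F2), so $f$ is again a plane.

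Suppose $\Sigma$ is closed. By (F1), $\chi(\Sigma)\le0$ would give $\SW(f)\le4\pi$, which is impossible for positive genus. So $\Sigma=S^2$ and $\SW(f)\le8\pi$. If $f$ had a multiple point, then by (F1) we would have $\SW(f)=8\pi$, and the inversion of $f$ in that point would be minimal. Then $f$ would be a Willmore surface, contradicting (F2). Hence $f$ is an embedding and $\Vol\Sigma>0$. By \eqref{scal}, either $\lambda_1\lambda_2<0$ or $\lambda_1=\lambda_2=0$. In the latter case $f$ is round by (F2).

This proves the first four statements. The fifth follows from the fourth and Corollary \ref{Cround}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tdumb}]
After rescaling we may assume $\lambda_1=\theta/2$ and $\lambda_2=-\theta$ with $\theta=8\tau$. Now apply Corollary \ref{Cshoot} and Proposition \ref{Pdumb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Topt}]
Let $f_k$ be non-round solutions with weights $\lambda_{1,k}>0>\lambda_{2,k}$ and $\sup_k\SE(f_k)<8\pi$. By Theorem \ref{Tmain} they are embedded spheres with $\SE(f_k)>4\pi$. Rescale and translate so that $\max|A|=1$ is attained at a point mapped to the origin. We claim that a subsequence converges smoothly to a closed non-round solution, and that the weights converge to limits $\lambda_1>0>\lambda_2$.

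On $f_k$ the function $\BW=2\lambda_{1,k}H+2\lambda_{2,k}$ is an increasing function of $H$. Its maximum is therefore attained at a maximum of $H$, where $\BW\le H|A^o|^2\le2$. In the same way $\BW\ge-2$. Hence
\begin{equation}
|\Delta H|\le4,\qquad\max H-\min H\le2/\lambda_{1,k}.
\label{unif}
\end{equation}
Lemma \ref{Lint} gives uniform local graph representations in $C^{3,1/2}$. By the usual compactness argument for immersions \cite{L85,B15}, a subsequence converges in the pointed $C^3$ sense to a complete connected immersion $f$. The limit is not a plane, and $\SE(f)<8\pi$ by Fatou's lemma. If it is closed, then the convergence is global, its domain is $S^2$, and $\SE(f)=\lim\SE(f_k)\ge4\pi$.

Suppose $\lambda_{1,k}\to\infty$ along a subsequence. By \eqref{unif}, $f$ has constant mean curvature, and so is smooth. If $f$ is closed, it is round by Hopf's theorem, contradicting $\SE(f)\ge4\pi$. If it is not closed, it has infinite area by the uniform graph representations, while $H\in L^2$ by (F3). So $f$ is minimal, and Theorem \ref{Tmain} makes it a plane, again a contradiction.

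Thus $\lambda_{1,k}$ is bounded, and so is $\lambda_{2,k}$ because $|\BW|\le2$. Passing to a further subsequence, the weights converge. By Lemma \ref{Lint} the convergence of $f_k$ is smooth, and $f$ solves \eqref{EL} with $\lambda_1\ge0\ge\lambda_2$. Since $f$ is not a plane and $\SE(f)<8\pi$, Theorem \ref{Tmain} shows that $f$ is closed. Then $\SE(f)\ge4\pi$, so $f$ is not round, and Theorem \ref{Tmain} gives $\lambda_1\lambda_2<0$. This proves the claim.

By Theorem \ref{Tdumb}, $\varepsilon_*<8\pi$. Applying the claim to a minimising sequence shows that $\varepsilon_*$ is attained. By Theorem \ref{Tmain}, the minimiser is an embedded sphere and $\varepsilon_*>4\pi$. The claim also shows that, for each $\delta>0$, the set $\{\tau:\varepsilon(\tau)<8\pi-\delta\}$ is relatively compact in $(0,\infty)$. Together with Theorem \ref{Tdumb}, this gives the two asymptotic statements. The last assertion follows from Theorem \ref{Tmain} and the definition of $\varepsilon_*$.
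\end{proof}

\appendix
\section{Selected proofs}

\begin{proof}[Proof of Lemma \ref{Lint}]
The bound $|A|\le2$ gives a graph representation over a disc of absolute radius $2\rho_0$, with $|Du|\le1$ and $|D^2u|\le c$ (see \cite{L85}). In these coordinates $\Delta$ is uniformly elliptic, with Lipschitz leading coefficients and bounded first order coefficients. As $H$ and $\Delta H$ are bounded, the interior $W^{2,4}$ estimate bounds $H$ in $C^{1,1/2}$. Applying Schauder estimates twice to
\[
g^{ij}\partial^2_{ij}u=H\sqrt{1+|Du|^2}
\]
bounds $u$ in $C^{2,1/2}$ and then in $C^{3,1/2}$. If \eqref{EL} holds and $u$ is bounded in $C^{k,1/2}$ with $k\ge3$, then $\Delta H$ is bounded in $C^{k-2,1/2}$. Hence $H$ is bounded in $C^{k,1/2}$, and $u$ in $C^{k+1,1/2}$, on a slightly smaller disc. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of \eqref{ids} and \eqref{flux}]
By \eqref{ODE}, $(r\sin\psi)'=rH\cos\psi$, which gives the formula for $F'$. The second identity in \eqref{ids} restates the definitions of $q$ and $F$, and the third follows by differentiating it.

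Write $k_1=\psi'$ and $k_2=\sin\psi/r$, so that $H+q=2k_1$ and $k_2'=q\cos\psi/r$. Then
\begin{align*}
(rH'\cos\psi)'&=r\Big(\theta(H-2)-\frac12Hq^2\Big)\cos\psi-r^2H'k_1k_2,\\
\Big(\frac12rHq\sin\psi\Big)'&=\frac12\big(H\,(r^2q)\,k_2\big)'=r^2H'k_1k_2+\frac12rHq^2\cos\psi.
\end{align*}
The sum is $\theta F'$, so the two sides of \eqref{flux} differ by a constant.
\end{proof}

\end{document}
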